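# A one-formula proof that twin groups embed in cactus groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bellingeri, Chemin and Lebed proved that the group presented by any symmetric collection of generators of the cactus group $J_n$ embeds in $J_n$. In particular, the twin group embeds. We prove this in half a page by writing down an action of $J_n$ and checking its two kinds of defining relation. The proof uses no normal form, rewriting system, Coxeter theory or geometry. It also gives an explicit retraction from a subgroup of index at most $n!$. We then give short, self-contained proofs of the same authors' theorems on torsion and centres.

## 1. Introduction

Fix $n\ge2$. An *interval* is a set of integers $[p,q]$ with $1\le p<q\le n$. For an interval $I$, let $w_I\in S_n$ reverse $I$ and fix every other point. For arbitrary subsets $A,B\subseteq[1,n]$, write
$$B\lhd A\quad\text{if}\quad B\subseteq A\ \text{ or }\ B\cap A=\varnothing .$$
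The *cactus group* $J_n$ has one generator $s_I$ for each interval, and relations
$$s_I^2=1,\qquad s_Is_K=s_{w_I(K)}\,s_I\quad(K\lhd I).\tag{1}$$
The permutations $w_I$ satisfy these relations. The kernel of the resulting map $J_n\to S_n$ is the *pure cactus group* $PJ_n$.

A collection $\mathcal C$ of intervals is *symmetric* if $w_I(K)\in\mathcal C$ whenever $I,K\in\mathcal C$ and $K\subseteq I$. Let $J_{\mathcal C}$ be the group with generators $s_I$ for $I\in\mathcal C$, subject to those relations (1) that involve only these generators. The main theorem of Bellingeri, Chemin and Lebed, in its general form [BCL, §3], is the following.

**Theorem A.** *For every symmetric collection $\mathcal C$, the homomorphism $\iota\colon J_{\mathcal C}\to J_n$, $s_I\mapsto s_I$, is injective.*

The intervals with $i\le|I|\le j$ form a symmetric collection, whose group is denoted $J_n^{i,j}$. So every $J_n^{i,j}$ embeds in $J_n$, including the twin group $Tw_n=J_n^{2,2}$.

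The other three theorems in the introduction of [BCL] are contained in the following statements.

**Theorem B.** *The order of every torsion element of $J_n$ is a power of $2$. The order $2^k$ occurs whenever $2^k\le n$.*

**Theorem C.** *The group $PJ_n$ is torsion-free.*

**Theorem D.** *For $n\ge3$, the centre of $J_n$ is trivial. For $n\ge4$, the centraliser of $PJ_n$ in $J_n$ is trivial, and hence so is the centre of $PJ_n$.*

### Previous work

The proof of Theorem A in [BCL] uses Mostovoy's map $d$ from $J_n$ to a right-angled Coxeter group [Mo, Yu]. It quotes the normal form theorem for right-angled Coxeter groups and shows that commutations and cancellations lift through $d$. This solves the word problem in $J_n$. It then observes that the reduction of a word stays within $\mathcal C$.

Genevois obtained a normal form for $J_n$ by a confluence argument, and gave a direct proof that the Cayley graph is median [G1]. Theorem A is now also a special case of embedding theorems for two larger classes:

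- trickle groups [BGP, Theorem 2.10], whose theory rests on a terminating and confluent rewriting system;
- quandle products [G2, Corollary 3.7].

In [BCL], Theorems B–D are proved by case analyses of cancellation in words. Geometric proofs are in [G1]. The finite subgroups of $J_n$ have since been classified by Kim and, independently, by Marashdeh; see [Ki].

### What is new

The contribution is the proof of Theorem A in §2, through the action (3). It bypasses the word problem altogether. No word is reduced and no Coxeter group is introduced. The only general fact used is that permutations satisfying the relations of a presentation define an action. The same formula gives the explicit virtual retraction of Corollary 1.

Sections 3–5 are not needed for Theorem A. There, a variant of the action gives an explicit left inverse to $d$, and we deduce Theorems B–D. The classical Coxeter facts needed for this are proved in full, so no proof in this paper relies on a cited result. We do not revisit the presentation of $PJ_4$ computed in the appendix of [BCL].

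The method has well-known ancestors. Proving injectivity by constructing an action is van der Waerden's trick. Letting missing generators act trivially is in the spirit of the canonical completion and retraction of Haglund and Wise [HW]. Letter-by-letter retractions onto parabolic subgroups are known for Artin groups [CP, BP].

## 2. Proof of Theorem A

Put $G=J_{\mathcal C}$. Write $g\mapsto\bar g$ for the homomorphism $G\to S_n$ given by $s_I\mapsto w_I$, and write $g(A)$ for $\bar g(A)$. For **every** subset $A\subseteq[1,n]$, define $t_A\in G$ by
$$t_A=\begin{cases}s_A&\text{if }A\in\mathcal C,\\ 1&\text{otherwise.}\end{cases}$$
For all subsets $B\lhd A$, including $B=A$, we have
$$t_A^2=1,\qquad t_B(A)=A,\qquad t_At_B=t_{t_A(B)}\,t_A.\tag{2}$$
The first identity is clear. The second holds because $t_B$ moves only points of $B$. The third is trivial if $A\notin\mathcal C$. If $A\in\mathcal C$, then by symmetry either both or neither of $B$ and $w_A(B)$ lie in $\mathcal C$. The identity is then either a defining relation of $G$ or the equality $t_A=t_A$.

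For each interval $I$, define a map $\sigma_I$ from the set $G\times S_n$ to itself by
$$\boxed{\ \sigma_I(g,\pi)=\bigl(t_{\pi(I)}\,g,\ \ \bar t_{\pi(I)}\,\pi\,w_I\bigr).\ }\tag{3}$$
We check that these maps satisfy (1). Fix $(g,\pi)$ and intervals $K\lhd I$, and put
$$K'=w_I(K),\qquad A=\pi(I),\qquad B=\pi(K),\qquad B'=t_A(B).$$
Then $B\lhd A$. The permutation $\bar t_B\pi w_K$ sends $I$ to $A$, and $\bar t_A\pi w_I$ sends $K'$ to $B'$. Hence
$$\begin{aligned}
\sigma_I\sigma_K(g,\pi)&=(t_At_B\,g,\ \ \bar t_A\bar t_B\,\pi\,w_Kw_I),\\
\sigma_{K'}\sigma_I(g,\pi)&=(t_{B'}t_A\,g,\ \ \bar t_{B'}\bar t_A\,\pi\,w_Iw_{K'}).
\end{aligned}$$
These are equal, by (2) and the identity $w_Kw_I=w_Iw_{K'}$. Taking $K=I$ in the first line gives $\sigma_I^2=\mathrm{id}$. So $s_I\mapsto\sigma_I$ defines an action of $J_n$ on $G\times S_n$.

For $I\in\mathcal C$, formula (3) gives $\sigma_I(g,1)=(s_Ig,1)$. Therefore
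$$\iota(g)\cdot(1,1)=(g,1)\qquad\text{for all }g\in G,$$
and $\iota$ is injective. ∎

The action gives more. From now on, $\ell$ denotes word length in the standard generators of the group concerned.

**Corollary 1.** *The map $\iota$ preserves word length. Its image is a retract of a subgroup of index at most $n!$ in $J_n$.*

*Proof.* Each $\sigma_I$ multiplies the first coordinate by at most one generator, so $\ell(g)\le\ell(\iota(g))$. The reverse inequality is clear.

The second coordinate in (3) does not depend on $g$, so it defines an action of $J_n$ on the set $S_n$. The stabiliser $H$ of the identity permutation contains $\iota(G)$ and has index at most $n!$. Define $r\colon H\to G$ by $h\cdot(1,1)=(r(h),1)$. The action (3) commutes with right multiplication by $G$ on the first coordinate. Hence $r(hh')=r(h)r(h')$. Finally, $r\iota=\mathrm{id}$. ∎

In general one cannot take $H=J_n$. For example, $s_{[1,2]}$ and $s_{[2,3]}$ are conjugate in $J_3$ but not in $Tw_3=\mathbb Z/2*\mathbb Z/2$. For convex cocompact subgroups of $PJ_n$, virtual retractions were obtained geometrically in [G1].

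## 3. Two tools for Theorems B–D

### A left inverse to Mostovoy's map

Two sets *overlap* if they are neither nested nor disjoint. Let $D_n$ have generators $\tau_A$, for $A\subseteq[1,n]$ with $|A|\ge2$, and relations
$$\tau_A^2=1,\qquad \tau_A\tau_B=\tau_B\tau_A\quad(B\lhd A).$$
The group $S_n$ acts on $D_n$ by permuting subsets. The assignment $s_I\mapsto\tau_Iw_I$ defines a homomorphism $J_n\to D_n\rtimes S_n$. Indeed, $(\tau_Iw_I)^2=1$, and both sides of the second relation in (1) map to $\tau_I\tau_{w_I(K)}w_Iw_K$.

Write the image of $g$ as $d(g)\bar g$. Then $d$ restricts to a homomorphism on $PJ_n$, and
$$d(1)=1,\qquad d(gs_I)=d(g)\,\tau_{g(I)}.\tag{4}$$

**Lemma 2.** *The map $d\colon J_n\to D_n$ is injective and preserves word length.*

*Proof.* Use the elements $t_A$ of §2, with $\mathcal C$ the collection of all intervals. For $g\in J_n$, put
$$g*\tau_A=g\,t_{g^{-1}(A)}.$$
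Let $B\lhd A$, and put $P=g^{-1}(A)$ and $Q=g^{-1}(B)$. By (2), with the third identity inverted,
$$(g*\tau_A)*\tau_B=g\,t_P\,t_{t_P(Q)}=g\,t_Qt_P=(g*\tau_B)*\tau_A.$$
For $B=A$ this element is $g$. So $*$ defines a right action of $D_n$ on the set $J_n$.

Since $g*\tau_{g(I)}=gs_I$, induction using (4) gives $1*d(g)=g$. Thus $d$ is injective. Each $\tau_A$ multiplies by at most one generator, so $\ell(g)\le\ell(d(g))$. The reverse inequality follows from (4). ∎

### Right-angled Coxeter groups

A *right-angled Coxeter group* $W$ is given by a generating set $S$, the relations $s^2=1$, and relations $st=ts$ for some pairs of generators. Distinct generators with no such relation are said to *clash*. In $D_n$, the generators $\tau_A$ and $\tau_B$ clash exactly when $A$ and $B$ overlap.

The parity of the number of occurrences of a generator in a word depends only on the element represented. Call $x\in W$ *even* if all these numbers are even.

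Both in $W$ and in $J_n$, all relators have even length. So multiplying by a generator changes length by exactly $\pm1$. A generator $s$ is a *right descent* of $x$ if $\ell(xs)<\ell(x)$, and a *left descent* if $\ell(sx)<\ell(x)$.

The next lemma is classical. The proof uses Tits's representation in the form of the numbers game [BB, Chapter 4], followed by Minkowski's congruence argument.

**Lemma 3.** *Let $W$ be a right-angled Coxeter group with $S$ finite.*

*(a) Two right descents of an element never clash.*

*(b) An even element of finite order is trivial. In particular, $x^2=1$ for every $x$ of finite order.*

*Part (b) also holds for infinite $S$.*

*Proof.* For $v\in\mathbb Z^S$, obtain $v\cdot s$ by adding $2v_s$ to each coordinate $v_t$ with $t$ clashing with $s$, and then negating $v_s$. This is a linear involution. If distinct $s,t$ do not clash, neither move changes the coordinate used by the other, so the moves commute. We obtain a right action of $W$.

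Let $e=(1,\dots,1)$ and $v=e\cdot x$. All coordinates of $v$ are odd, hence nonzero. We prove by induction on $\ell(x)$ that:

- (i) $v_s+v_t>0$ whenever $s$ and $t$ clash;
- (ii) if $v_s<0$, then $s$ is a right descent of $x$.

Both are clear for $x=1$. Otherwise write $x=yr$ with $r\in S$ and $\ell(y)<\ell(x)$, and put $u=e\cdot y$. By (ii) for $y$, we have $u_r>0$. Passing from $u$ to $v$ therefore decreases only the $r$-coordinate. It preserves $u_r+u_t$ when $t$ clashes with $r$. This proves (i).

For (ii), the case $s=r$ is clear, so let $s\ne r$ and $v_s<0$. Since also $v_r<0$, part (i) shows that $s$ and $r$ do not clash. Thus $u_s=v_s<0$, so $s$ is a right descent of $y$. Then $\ell(xs)=\ell(ysr)\le\ell(y)<\ell(x)$, which proves (ii).

The converse of (ii) holds as well. If $v_s>0$, then $(e\cdot xs)_s<0$, so $s$ is a right descent of $xs$ and hence not of $x$. Now (a) follows from (i). Moreover, every $x\ne1$ has a right descent, so $e\cdot x\ne e$. In particular, the action is faithful.

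For (b), each generator acts by an integer matrix congruent to $1$ modulo $2$. Since
$$(1+2M)(1+2N)\equiv1+2(M+N)\pmod 4,$$
even elements act by matrices congruent to $1$ modulo $4$. If (b) fails, then by taking a power we find an even element of prime order $p$. Its matrix is $1+2^kN$ with $k\ge2$ and $N\not\equiv0\pmod2$. The $p$-th power of this matrix is congruent to $1+2^kN$ modulo $2^{k+1}$ if $p$ is odd, and to $1+2^{k+1}N$ modulo $2^{k+2}$ if $p=2$. In neither case is it $1$, a contradiction. The last assertion of (b) follows because squares are even.

If $S$ is infinite, any given element lies in the subgroup generated by a finite $S'\subset S$. Killing the other generators shows that this subgroup is the right-angled Coxeter group on $S'$, so (b) applies. ∎

This also solves the word problem in $J_n$: we have $g=1$ if and only if $e\cdot d(g)=e$.

## 4. Torsion

**Proof of Theorem B.** We remove one interval size at a time, an idea that also appears in the semidirect decompositions of [BCL, §3] and [G2]. Put $G_k=J_n^{k,n}$ for $2\le k\le n$, and $G_{n+1}=1$. Thus $G_2=J_n$. We show by downward induction on $k$ that torsion elements of $G_k$ have $2$-power order.

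Let $X\subseteq G_k$ be the set of conjugates of the generators $s_K$ with $|K|=k$. Let $W$ be the right-angled Coxeter group on symbols $[x]$, for $x\in X$, in which $[x]$ and $[y]$ commute whenever $x$ and $y$ do. The group $G_{k+1}$ maps naturally to $G_k$, so it acts on $X$ by conjugation, and hence on $W$. This natural map and $[x]\mapsto x$ define a homomorphism
$$\varphi\colon W\rtimes G_{k+1}\to G_k.$$

In the other direction, send $s_I$ to $[s_I]$ if $|I|=k$, and to $s_I\in G_{k+1}$ if $|I|>k$. These images square to $1$. In checking the second relation of (1) we may assume $|I|\ge|K|$, because the relation is symmetric for disjoint intervals.

- If $|K|>k$, the relation holds in $G_{k+1}$.
- If $|I|>|K|=k$, it holds by the definition of the action.
- If $|I|=|K|=k$, the intervals are equal or disjoint, and it holds in $W$.

We have constructed a section of $\varphi$, so $G_k$ embeds in $W\rtimes G_{k+1}$. By induction, a torsion element of this group lands in $W$ when raised to some power of $2$. Lemma 3(b) completes the induction.

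For existence we use the elements from [BCL]:
$$c_1=s_{[1,2]},\qquad c_{k+1}=c_k\,s_{[1,2^{k+1}]}\quad(2^{k+1}\le n).$$
We claim that $c_k$ and $\bar c_k$ both have order $2^k$. This is clear for $k=1$. Next, $c_{k+1}^2=c_kc_k'$, where $c_k'$ is the conjugate of $c_k$ by $s_{[1,2^{k+1}]}$. The element $c_k$ is a word in intervals inside $[1,2^k]$, and by (1), $c_k'$ is a word in intervals inside $[2^k+1,2^{k+1}]$. So they commute, and their permutations have disjoint supports. By induction, $c_{k+1}^2$ and its permutation both have order $2^k$. The claim follows. ∎

**Proof of Theorem C.** Let $g\in PJ_n$ have finite order. Then $d(g)$ has finite order. Let $\mathcal O$ be the family of sets $A$ for which $\tau_A$ occurs an odd number of times in a word for $d(g)$. By Lemmas 3(b) and 2, it suffices to show that $\mathcal O$ is empty.

No two members $A,B\in\mathcal O$ overlap. Otherwise, killing all other generators would send $d(g)$ to a nontrivial element of even length in $\langle\tau_A\rangle*\langle\tau_B\rangle$. Such an element of the infinite dihedral group has infinite order.

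Suppose $\mathcal O\ne\varnothing$, and take a maximal member $A$. The maximal members of $\{B\in\mathcal O:B\subsetneq A\}$, if there are any, are pairwise disjoint proper subsets of $A$. So there are distinct $i,j\in A$ such that none of these subsets contains both. Then $A$ is the only member of $\mathcal O$ containing both $i$ and $j$.

Read a word for $g$ from left to right, following the positions $h^{-1}(i)$ and $h^{-1}(j)$ for its prefixes $h$. On passing from $h$ to $hs_I$, these positions change their relative order exactly when $i,j\in h(I)$. By (4) and the choice of $i,j$, this happens an odd number of times. That contradicts $\bar g=1$. ∎

## 5. Centres

By (4) and Lemma 2, if $s_I$ is a right descent of $g$, then $\tau_{g(I)}$ is a right descent of $d(g)$. Permutations preserve overlapping. So Lemma 3(a), applied to $d(g)$ and to $d(g^{-1})$, gives:

> $(\ast)$ If $I$ and $K$ overlap, then $s_I$ and $s_K$ are not both right descents of an element of $J_n$, nor both left descents.

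**Proof of Theorem D.** Eliminating $s_{[2,3]}$ from the presentation gives $J_3\cong\mathbb Z/2*\mathbb Z/2$, which has trivial centre.

Let $n\ge4$. An element centralising the finite-index subgroup $PJ_n$ has a finite conjugacy class. So it suffices to show that $\{1\}$ is the only finite conjugacy class of $J_n$.

Suppose there is another, and choose $c$ of maximal length in it. We may assume $c\ne s_{[1,n]}$, since that element has length $1$ and is not central (its image in $S_n$ is not). Call an interval *proper* if it differs from $[1,n]$. Let $L$ and $R$ be the sets of proper intervals indexing the left and the right descents of $c$.

The set $L$ is nonempty. Indeed, by (1) we can move every $s_{[1,n]}$ to the right end of a shortest word for $c$ without changing its length. Since $c\notin\{1,s_{[1,n]}\}$, the first letter is then indexed by a proper interval.

We claim that if $I\in L$ and $K$ overlaps $I$, then $K\in R$. Otherwise $\ell(cs_K)=\ell(c)+1$. Since $\ell(s_Ics_K)\le\ell(c)$, the generator $s_I$ is a left descent of $cs_K$. By $(\ast)$, $s_K$ is not. Hence $\ell(s_Kcs_K)=\ell(c)+2$, contradicting maximality. The same argument applies with $L$ and $R$ exchanged.

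Consider the graph on the proper intervals whose edges join overlapping pairs. It is connected: the intervals $[p,p+1]$ form a path, and every proper $[p,q]$ overlaps $[p-1,p]$ or $[q,q+1]$. It also contains the $5$-cycle
$$[1,2],\quad[2,3],\quad[3,4],\quad[1,3],\quad[2,4].$$
So every vertex can be reached from $L$ by a walk of even length. By the claim, every vertex lies in $L$. In particular $[1,2]$ and $[2,3]$ both do, contradicting $(\ast)$. ∎

## References

[BB] A. Björner and F. Brenti, *Combinatorics of Coxeter Groups*, Graduate Texts in Mathematics 231, Springer, 2005.

[BCL] P. Bellingeri, H. Chemin and V. Lebed, *Cactus groups, twin groups, and right-angled Artin groups*, arXiv:2209.08813.

[BGP] P. Bellingeri, E. Godelle and L. Paris, *Trickle groups*, arXiv:2412.04932.

[BP] M. Blufstein and L. Paris, *Parabolic subgroups inside parabolic subgroups of Artin groups*, arXiv:2204.05142.

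[CP] R. Charney and L. Paris, *Convexity of parabolic subgroups in Artin groups*, arXiv:1401.7634.

[G1] A. Genevois, *Cactus groups from the viewpoint of geometric group theory*, arXiv:2212.03494.

[G2] A. Genevois, *Beyond graph products and cactus groups: quandle products of groups*, arXiv:2505.09194.

[HW] F. Haglund and D. T. Wise, *Special cube complexes*, Geom. Funct. Anal. 17 (2008), 1551–1620.

[Ki] J. Kim, *Classification of finite subgroups of generalized cactus groups*, arXiv:2610.27721.

[Mo] J. Mostovoy, *The pure cactus group is residually nilpotent*, arXiv:1804.09165.

[Yu] R. Yu, *Linearity of generalized cactus groups*, arXiv:2202.00860.
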